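\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\rnd}{\operatorname{round}}

\begin{document}
\title{The Gaussian Channel with Noisy Feedback: Attaining the Noiseless-Feedback Limit to Within a Constant Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals are linked by independent feedforward and feedback \emph{Additive White Gaussian Noise} (AWGN) channels, each with its own expected power constraint. The first terminal has $N$ channel uses in which to deliver a message. Noiseless feedback is known to remove almost all of the finite-blocklength backoff from the capacity $C$. We show that noisy feedback does equally well, however low its Signal to Noise Ratio (SNR). For every error probability between $e^{-cN/\ln N}$ and $1/N$, the largest message has $NC-\gamma\ln^*N+O(1)$ nats, where $\ln^*$ is the iterated logarithm and $\gamma$ is an explicit function of the feedforward SNR. This is within a constant of the optimum with noiseless feedback. The lower end of the range is optimal up to the value of $c$. It also follows from our bounds that the reliability function near capacity is of order $1/\ln\frac{1}{C-R}$.
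\end{abstract}

\section{Introduction}
Without feedback, a reliable code of length $N$ for the AWGN channel gives up at least on the order of $\sqrt N$ nats relative to the asymptotic limit \cite{PPV,Yang}. With noiseless feedback and an expected power constraint, the Schalkwijk-Kailath (S-K) scheme \cite{SK} recovers nearly all of this loss. Using its refinement by Gallager and Nakibo\u{g}lu \cite{GN}, Truong, Fong and Tan \cite{TFT} brought the loss below any fixed iterate of $\ln N$. These schemes need exact knowledge of the channel outputs. Under any Gaussian feedback noise, linear schemes do not even attain a positive rate \cite{KLW07}.

Ben-Yishai and Shayevitz \cite{BS14,BS15,BS17} asked how much of the benefit can be retained when the feedback is noisy but may be coded. By adding modulo operations to the S-K scheme, they obtained small capacity gaps in few rounds, and error exponents above the sphere-packing bound over a wide range of rates. Their gains require a feedback SNR well above the feedforward SNR. Moreover, every interaction round spends feedforward power on feedback noise, which keeps the rate a fixed distance from capacity.

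This work shows that neither limitation is inherent. Let $M^*(N,\eps)$ be the largest number of messages at error probability $\eps$ in the model of \cite{BS15}. For any feedforward SNR $P$ and any positive feedback SNR, we prove that
\begin{align}\label{eq:main}
\ln M^*(N,\eps)=NC-\Big(C-\frac{P}{2(1+P)}\Big)\ln^*N+O(1)
\qquad\text{uniformly in } e^{-cN/\ln N}\le\eps\le\frac1N ,
\end{align}
and that noiseless feedback can improve only the $O(1)$ term. At smaller error probabilities the feedback noise does matter. For $\eps=e^{-L}$ with $L\le cN$, it causes a backoff of $Ne^{-\Theta(N/L)}$.

Our scheme runs S-K in a sparse subset of the slots, where a weak feedback link suffices to make it essentially lossless. The other slots carry random block codes slightly above capacity, and a dialogue over the S-K slots resolves the receiver's remaining uncertainty. The blocks are chained so that the random parts of their information densities cancel. Finally, the receiver's progress is verified at geometrically spaced times before the deadline. The converse shows that each such time scale needs its own share of the feedback energy.

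Earlier work on imperfect feedback for this channel has mostly concerned error exponents, at zero rate \cite{KLW11,BY} or over a noiseless rate-limited link \cite{MGW}. Several of our components have precedents. S-K coding with quantized feedback was studied in \cite{MW}. Our last $\ln^*N$ rounds are those of \cite{GN}, and our $\ln^*N$ converse adapts the lower bound in that paper. Rare high-power retransmissions are used in \cite{KLW11,MGW}, and hashes are sent over noisy feedback in \cite{DS}. The dialogue combines random binning \cite{SW} with the bits-back idea \cite{HvC}. The chaining can be viewed as posterior matching \cite{SF} applied only to the norm of a codeword.

\section{Preliminaries}
Information is measured in nats. We write $C(s)=\frac12\ln(1+s)$, and $\ln^*x$ for the number of times $\ln$ must be applied to $x$ to obtain a value of at most $1$. The symbols $c,K$ denote positive constants that depend only on the two SNRs and may change from line to line. Numbered constants are fixed. All statements are for sufficiently large block lengths. A quantity is \emph{negligible} if it decays faster than every power of the block length.

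\subsection{Drawing Digits from a Message}
A message $W\in\{0,\ldots,M-1\}$ is read by maintaining integers $(A,\mu)$ with $A\le W<A+\mu$, initially $(0,M)$. To \emph{draw a digit} $D$ of radix $\Lambda$, set
\[
\mu'=\lceil\mu/\Lambda\rceil,\qquad D=\lfloor (W-A)/\mu'\rfloor\in\{0,\ldots,\Lambda-1\},
\]
and replace $(A,\mu)$ by $(A+D\mu',\mu')$. The radices may be chosen adaptively. The \emph{base} $A$ never decreases, never exceeds $W$, and is determined by the radices and digits so far. Draws whose radices have product $\Pi$ turn $\mu$ into $\lceil\mu/\Pi\rceil$. In particular, $A=W$ once the product of all radices reaches $M$.

\subsection{Information Density}
Let $\bs X\sim\mathcal N(0,sI_k)$ and $\bs Y=\bs X+\bs Z$, with independent $\bs Z\sim\mathcal N(0,I_k)$. Given $\bs Y=\bs y$, the input has law $\mathcal N(a\bs y,aI_k)$, where $a=s/(1+s)$. Hence
\begin{align}\label{eq:dens}
\imath(\bs x;\bs y)=\ln\frac{p(\bs x|\bs y)}{p(\bs x)}=kC(s)+\frac{G-G'}{2},
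\qquad G=\frac{\|\bs x\|^2}{s},\quad G'=\frac{\|\bs x-a\bs y\|^2}{a}.
\end{align}
Both $G$ and $G'$ have the $\chi^2_k$ law, the latter even conditionally on $\bs Y=\bs y$. Cut $[0,\infty)$ into $Q$ intervals of equal $\chi^2_k$ probability. The \emph{input class} and the \emph{residual class} of $\bs x$ are the indices of the intervals containing $G$ and $G'$, respectively. We use the standard bound
\begin{align}\label{eq:chi}
\Pr\big(|\chi^2_k-k|>\ell\sqrt k\big)\le 2e^{-\ell^2/8},\qquad 0<\ell\le\sqrt k .
\end{align}

\subsection{Change of Measure}
For two laws $\mathsf P,\mathsf P'$ and an event $E$, the data processing inequality gives
\begin{align}\label{eq:dpi}
\mathsf P'(E)\ln\frac1{\mathsf P(E)}\le D(\mathsf P'\|\mathsf P)+\ln2 .
\end{align}

\section{Setup}
We use the model of \cite{BS15}, with both noise variances normalized to one. In slot $t=1,\ldots,N$,
\[
Y_t=X_t+Z_t,\qquad \wt Y_t=\wt X_t+\wt Z_t,
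\]
where all noise samples are independent $\mathcal N(0,1)$. Terminal A holds a uniform message $W\in\{0,\ldots,M-1\}$ and sends $X_t=\varphi_t(W,\wt Y^{t-1})$. Terminal B sends $\wt X_t=\wt\varphi_t(Y^t)$ and finally estimates $W$ from $Y^N$, with error probability $p_e$. Common randomness is permitted. The constraints are
\[
\sum_t\E X_t^2\le NP,\qquad \sum_t\E\wt X_t^2\le N\wt P .
\]
The SNRs $P,\wt P>0$ are arbitrary. Let $M^*(N,\eps)$ be the largest $M$ for which $p_e\le\eps$ is possible. Let $M^*_{\rm ideal}(N,\eps)$ be the same quantity when Terminal A sees $Y^{t-1}$ directly. We put
\[
C=C(P),\qquad \lambda=\frac1{2(1+P)},\qquad \gamma=C-\lambda P>0 .
\]
By concavity, $C(s)\le\gamma+\lambda s$ for all $s\ge0$.

\section{Description of the Scheme}
Subsections A--C describe an \emph{inner scheme} with negligible error probability. Subsection D adds a verification layer that reduces this probability to $e^{-L}$.

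\subsection{Schedule}
The inner scheme has a length parameter $n$ and a nominal power $s\in[P/2,2P]$. Put
\[
\ell=\lceil\ln n\rceil,\quad Q=\ell^4,\quad T=\ell^{13},\quad d=\lceil n^{1/9}\rceil,\quad
J=\lfloor\tfrac34\log_2n\rfloor,\quad T_*=\Big\lceil\frac{4\ln\ell}{C(P/3)}\Big\rceil .
\]
Some slots belong to a single S-K process, called the \emph{pipe}, whose steps are grouped into \emph{packets}. There are three stages.
\begin{enumerate}
\item Stage 1 has \emph{phases} $j=1,\ldots,J$, each made of $\ell$ \emph{frames}. A frame of phase $j$ consists of $\nu_jT$ groups of $d$ slots, where $\nu_j=\lfloor 2^{-j}n/(\ell Td)\rfloor$. The first slot of each group belongs to the pipe, and these slots form $\nu_j$ packets of length $T$. The other $k_j=\nu_jT(d-1)=\Theta(2^{-j}n/\ell)$ slots of the frame form a \emph{block}.
\item Stage 2 is the remainder of the first $n$ slots. Its length is between $n^{1/4}$ and $3n^{1/4}$, and all its slots belong to the pipe. Counted from the end, its packets have lengths $\min\{2^iT_*,T\}$, $i=0,1,\ldots$. Its earliest packet is lengthened by fewer than $T$ slots to fit.
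\item Stage 3 has $\ln^*n+1$ further slots, used to decode the last packet.
\end{enumerate}
Terminal B feeds back an integer by multiplying it by $3\ell$, and Terminal A recovers it by rounding. In the inner scheme we enforce, on every sample path,
\begin{align}\label{eq:caps}
|X_t|\le n,\qquad \sum_t\wt X_t^2\le n^{0.9}.
\end{align}
A terminal that cannot carry out an instruction within these limits stops its part of the inner scheme. Draws that fall at the same time are made in a fixed order.

\subsection{The Pipe}
Pipe step $\tau$ has a power parameter $P_\tau$. It equals $s$, except in the packets contained in the middle third of Stage 2, where it takes the value $s'$ set in \eqref{eq:power} below. Let $u_1=1$ and $u_{\tau+1}=u_\tau/\sqrt{1+P_\tau}$. Packet $i$ occupies the steps $\tau_i\le\tau<\tau_{i+1}$ and carries an integer
\[
D_i\in\{0,\ldots,\Lambda_i-1\},\qquad \Lambda_i=\lfloor g_i-\sqrt{g_i}\rfloor,\qquad g_i=u_{\tau_i}/u_{\tau_{i+1}} .
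\]
This integer encodes two digits. One is a \emph{control digit} of a scheduled radix $\Lambda'_i\le n$, with $\Lambda_i'=1$ if none is needed. The other is drawn from the message with radix $\lfloor\Lambda_i/\Lambda_i'\rfloor$. Terminal A fixes $D_1$ at the outset, and $D_{i+1}$ when packet $i$ begins.

\begin{enumerate}[(A)]
\item Iteration. During packet $i$ the message point is $\Theta_\tau=\sum_{i'\le i+1}D_{i'}u_{\tau_{i'+1}}$. Initially $\wh\Theta_1=0$.

\textbf{Terminal A $\Rightarrow$ Terminal B:} Send $X_\tau=(\Theta_\tau-\wh\Theta_\tau)/u_\tau$.

\textbf{Terminal B $\Rightarrow$ Terminal A:} Let $F_\tau$ be $\frac{P_\tau}{1+P_\tau}Y_\tau$ rounded to a multiple of $1/n$ in Stage 1, or of $n^{-1/4}$ in Stage 2. Feed back $F_\tau$ and one \emph{reply bit}. In Stage 1 they are sent bit by bit within the current group of $d$ slots. In Stage 2 they are sent as one integer.

\textbf{Both terminals:} Set $\wh\Theta_{\tau+1}=\wh\Theta_\tau+u_\tau F_\tau$.

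\item Decoding. At the end of packet $i+1$, Terminal B recovers $D_i$ from $\wh\Theta_{\tau_{i+2}}$, as shown in Lemma~\ref{lem:fail}.

\item Termination. For the last packet $i$, both terminals compute the tentative value
\[
\wh D=\rnd\Big(\big(\wh\Theta_{\tau_{i+1}}-\textstyle\sum_{i'<i}D_{i'}u_{\tau_{i'+1}}\big)/u_{\tau_{i+1}}\Big).
\]
Let $a_1=1$ and $a_{r+1}=\min\{e^{a_r},3\ell\}$. In slot $r$ of Stage 3, Terminal A sends $a_r(D_i-\wh D)$. Terminal B feeds back $\rnd(Y/a_r)$, and both terminals add this integer to $\wh D$.
\end{enumerate}
A control digit in packet $i$ can be answered by the reply bits of packet $i+2$, in time to affect packet $i+4$. We call this four-packet cycle an \emph{exchange}.

\subsection{The Blocks}
Consider block $b\in\{1,\ldots,\ell\}$ of phase $j$, and write $k=k_j$. Its power $s_j$ is set in \eqref{eq:power}. The block has its own codebook, taken from the common randomness. For each of the $Q$ input classes, the codebook contains
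\[
M'=\big\lceil\exp\big(kC(s_j)+2\ell\sqrt k\big)\big\rceil
\]
independent words, distributed as $\mathcal N(0,s_jI_k)$ conditioned on that class. Each word also has a \emph{hash} of $r_{\max}=\lceil5\ell\sqrt k\rceil$ fair bits and a \emph{tag} of $\ell^2$ fair bits, all independent.

\begin{enumerate}[(A)]
\item Transmission. For $b\le2$, Terminal A draws a digit of radix $Q$ and adds a fresh common uniform offset modulo $Q$. The result is the input class. For $b\ge3$, \emph{the input class is the residual class of block $b-2$}. Terminal A draws a digit of radix $M'$ and sends the corresponding word of that class.

\item Scoring. Terminal B receives $\bs y$. For every word it computes the residual class and the score $\hat\imath$, which is $\imath(\bs x;\bs y)$ rounded down to a multiple of $1/n$. The \emph{depth} of the word is the integer $r$ for which its \emph{weight}
\begin{align}\label{eq:weight}
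\omega=\frac{2^re^{\hat\imath}}{QM'}
\end{align}
lies in $[\ell^{-10},2\ell^{-10})$.

\item Dialogue. When the frame has ended, the terminals hold exchanges $r=1,\ldots,r_{\max}$.

\textbf{Terminal A $\Rightarrow$ Terminal B:} If the tag of the transmitted word has not yet been announced, send its $r$th hash bit as a control digit. Otherwise, draw a bit from the message and send that instead.

\textbf{Terminal B $\Rightarrow$ Terminal A:} Announce the tag, score and residual class of each word of depth $r$ whose first $r$ hash bits equal the $r$ bits received so far.

\item Closing. Let $\Omega=(1+\ell^{-2})/Q$. For each residual class separately, the announced words of that class are allotted consecutive segments of $\{0,\ldots,n-1\}$, of lengths $\lfloor n\omega/\Omega\rfloor$. Terminal A selects a point in the segment of its own word by drawing a digit, and sends this point as a control digit of radix $n$. If $b\ge\ell-1$, it then sends its residual class as a control digit of radix $Q$.

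\item Decoding. The residual class and the closing digit together identify the word. The input class of this word is in turn the residual class of block $b-2$. After the last dialogue of a phase, Terminal B therefore decodes the blocks of that phase in reverse order. It then knows the radices and values of all digits drawn in (A), (C) and (D).

\item Power control. Let $\hat\imath_b$ be the score of the transmitted word, and let $\xi_j=\sum_{b=1}^\ell(\hat\imath_b-k_jC(s_j))$. Let $n'=\Theta(n^{1/4})$ be the number of pipe steps that use the power $s'$. Both terminals set $s_1=s_2=s$ and
\begin{align}\label{eq:power}
\ell k_j\big(C(s_j)-C(s)\big)=-\xi_{j-2}\quad(3\le j\le J),\qquad
n'\big(C(s')-C(s)\big)=-\xi_{J-1}-\xi_J .
\end{align}
\end{enumerate}

A dialogue, including its closing, takes $O(\ell\sqrt{k_j})$ packets. Since $\sqrt{k_j}\ge cn^{1/8}/\sqrt\ell\gg\ell Td$, it ends within the next frame. The very last dialogue takes only the first $o(n^{1/4})$ slots of Stage 2. Thus dialogues never overlap, they use only packets of length at least $T$, and every class and power is known before it is needed.

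\subsection{Verification}
For each $t\le n$ we designate a past value $A_t$ of Terminal A's base. If $t$ lies in phase $j$, it is the base just before phase $j-1$ begins, or zero if $j\le2$. For this purpose the first third of Stage 2 counts as phase $J+1$. For a later $t$, lying in packet $i$, it is the base just after the draw for packet $i-2$. On every sample path,
\[
0=A_0\le A_1\le\cdots\le A_n\le W .
\]
Let $B_t$ be Terminal B's reconstruction of $A_t$ at time $t$, and let $\wh W$ be its reconstruction of the final base. Both are zero if undefined.

The layer has integer parameters $L,q,\rho_*$ and a power of two $m_*\ge4$, all set in Section~\ref{sec:analysis}.

\emph{Checks.} A check of length $k\le3L$ and expansion $\rho$ compares two residues, one at each terminal. By the volume bound, the ball of radius $20\rho\sqrt L$ in $\mathbb R^k$ contains $\rho^k$ points at mutual distances of at least $20\sqrt L$. Residues are assigned to these points injectively if possible, and otherwise independently and uniformly using fresh common randomness. Over $k$ slots, Terminal B adds its point to its inner feedback signal. Terminal A subtracts its own point from what it receives, and hands the remainder to the inner scheme. The check \emph{passes} if this remainder has norm at most $10\sqrt L$.

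\emph{Alarms.} To raise an alarm, Terminal A abandons everything else and sends $3N$ in a designated slot. It then sends the digits of a residue of $W$, each multiplied by $N$. Terminal B detects the alarm at the first designated slot whose output exceeds $2N$.

Terminal B keeps an integer $\wh A$, initially zero. To \emph{adopt} a residue means to replace $\wh A$ by the least integer $\ge\wh A$ having that residue.
\begin{enumerate}[(A)]
\item For each power of two $m\in[m_*,n]$, in decreasing order, $A_{n-m}$ and $B_{n-m}$ are compared modulo $q^{2m}$. The check starts in slot $n-m+1$, with length $\min\{m/2,3L\}$ and expansion $q^4$. If it does not pass, or if $W-A_{n-m}\ge q^m$, Terminal A raises an alarm in slot $n-m/2+1$. It then sends $W\bmod q^{2m}$ as $m/4$ digits of radix $q^8$. If no alarm is detected, Terminal B adopts $B_{n-m}\bmod q^{2m}$.
\item After the inner scheme, $W$ and $\wh W$ are compared modulo $q^{m_*}$. This check has expansion $\rho_*$ and occupies $k_*=\lceil m_*\ln q/\ln\rho_*\rceil$ extra slots. If it does not pass, Terminal A uses $k_*+1$ further slots to raise an alarm and send $W\bmod q^{m_*}$ in radix $\rho_*$. If no alarm is detected, Terminal B adopts $\wh W\bmod q^{m_*}$ and outputs $\wh A$.
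\item On detecting any alarm, Terminal B recovers the transmitted residue by rounding, adopts it, and outputs $\wh A$.
\end{enumerate}

\section{Error Analysis and Parameter Setting}\label{sec:analysis}
We first consider the inner scheme alone. It \emph{fails} if one of the following occurs.
\begin{enumerate}[(F1)]
\item A noise sample on either channel exceeds $\ell$ in magnitude.
\item A transmitted word has $|G-k|>\ell\sqrt k$ or $|G'-k|>\ell\sqrt k$.
\item In some block, the announced words of one residual class have total weight above $\Omega$.
\item In some block, another announced word has the tag of the transmitted word.
\end{enumerate}

As in \cite{BS14,BS15}, it is convenient to use a \emph{coupled system}. In ours, each transmitted word is drawn afresh from its input class, and the classes and powers always follow the rules above. The one exception is that $\xi_j$ is replaced by zero in \eqref{eq:power} if $|\xi_j|>2\ell^2\sqrt{k_j}$. By \eqref{eq:dens}, this requires (F2). All powers in the coupled system are $s+o(1)$, and so lie in $[P/3,3P]$. Every codebook and offset is independent of all that precedes its use. Hence the two systems can be made to agree until the first failure, and the blocks of the coupled system are independent of the noise in the pipe slots.

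In the coupled system, condition on the phases before phase $j$. A block with a uniform input class has input law $\mathcal N(0,s_jI_k)$, so its residual class is uniform too. By induction on $b$, every block of the phase has this input law. Its statistics $G_b$ and $G_b'$ are therefore $\chi^2_k$.

\begin{lemma}\label{lem:fail}
The probability of failure is negligible. Without failure, all instructions can be carried out within \eqref{eq:caps}, and Terminal B decodes all packets and blocks correctly at the stated times.
\end{lemma}
\begin{proof}
Suppose there is no failure, and proceed by induction on time. All fed-back integers are recovered correctly. The pipe therefore satisfies $X_1\in[0,1]$ and
\begin{align}\label{eq:rec}
X_{\tau+1}=\frac{X_\tau-P_\tau Z_\tau}{\sqrt{1+P_\tau}}+e_\tau .
\end{align}
Here $e_\tau$ consists of a scaled rounding error and, when a packet $i$ begins, an increment of at most $1/g_i$ due to $D_{i+1}$. The packet lengths ensure that $g_i\ge\ell^4$ and $\sum_ig_i^{-1/2}\le K$. Thus the $|e_\tau|$ have deterministic bounds whose sum is at most $K$. Since \eqref{eq:rec} is a uniform contraction, $|X_\tau|\le K\ell$. This includes the untransmitted value $X_{\rm end}$ that follows the last step.

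The packets after packet $i$ contribute to the message point a number between $0$ and
\[
\Lambda_{i+1}u_{\tau_{i+2}}\le u_{\tau_{i+1}}-\ell^2u_{\tau_{i+2}} .
\]
Given $D_1,\ldots,D_{i-1}$, message points with different $D_i$ are therefore at least $\ell^2u_{\tau_{i+2}}$ apart. The estimate $\wh\Theta_{\tau_{i+2}}$ is within $K\ell u_{\tau_{i+2}}$ of the message point, so it determines $D_i$. After slot $r$ of Stage 3, the error in $\wh D$ is $\rnd(Z/a_r)$, where $Z$ is the noise in that slot. The last $a_r$ equals $3\ell$, so the final error is zero.

By \eqref{eq:dens}, a transmitted word has $|\imath-kC(s_j)|\le\ell\sqrt k$. Its depth is thus between $1$ and $r_{\max}$, and it is announced at that depth. At most $Q\Omega\ell^{10}\le2\ell^{10}$ words are announced per block. Each takes $O(\ell^2)$ bits, so $T$ reply bits suffice for any exchange. The closing segments fit because (F3) does not occur, and they are nonempty because $\omega/\Omega\ge\ell^{-6}/2$.

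The feedforward amplitudes are $O(\sqrt n)$. The feedback energy is $O(\ell^3n/d)$ in Stage 1 and $O(\ell^4n^{3/4})$ afterwards. Hence \eqref{eq:caps} is respected.

It remains to bound the probability of a first failure. For (F1) use the Gaussian tail, and for (F2) use \eqref{eq:chi} in the coupled system.

For (F3) and (F4), fix a block. Condition on the message, all noises and all common randomness, except for this block's untransmitted words and their hashes and tags. These play no role before the dialogue. We may assume that there is no earlier failure and that (F1) does not occur. Consider the bit string that Terminal A would send if it switched to message bits exactly after its true depth. This string is fixed by the conditioning.

Against this string, a wrong word of depth $r\in[1,r_{\max}]$ is announced with probability $2^{-r}$. The announced weight of wrong words in residual class $h$ is a sum of independent variables in $[0,2\ell^{-10}]$. The equal mixture of the $Q$ class laws is $p(\bs x)$. By \eqref{eq:weight}, the mean of the sum is thus at most
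\[
\int p(\bs x)\,e^{\imath(\bs x;\bs y)}\,\mathbf 1\{\bs x\text{ has residual class }h\}\,d\bs x=\frac1Q .
\]
By the Chernoff bound, the sum exceeds $(1+\ell^{-2}/2)/Q$ with probability at most $e^{-\ell^2/24}$. The transmitted word adds less than $\ell^{-2}/(2Q)$. If no class overflows, a tag collision has probability at most $2\ell^{10}2^{-\ell^2}$. If neither occurs, the real dialogue is the one just considered. A union bound over the classes and the $J\ell=O(\ell^2)$ blocks completes the proof.
\end{proof}

The next lemma is where the chaining matters. With independent blocks, power control would cost a constant in each of the $J$ phases. Chaining reduces this cost by a factor of $\ell$.

\begin{lemma}\label{lem:energy}
The expected feedforward energy of the inner scheme is at most $ns+K$.
\end{lemma}
\begin{proof}
By \eqref{eq:caps} and Lemma~\ref{lem:fail}, runs that fail contribute a negligible amount. We bound the others using the coupled system. By \eqref{eq:dens},
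\[
2\xi_j=G_1+G_2-G'_{\ell-1}-G'_\ell+\sum_{b=1}^{\ell-2}(G_{b+2}-G'_b)+O(\ell/n).
\]
In particular, $|\E\xi_j|\le\ell/n$. The variables $G_{b+2}$ and $G'_b$ lie in the same class interval, whose index is uniform. The parts of the $Q$ intervals within $\ell\sqrt k$ of $k$ have total length $2\ell\sqrt k$. Values outside this range contribute negligibly, by \eqref{eq:chi} and the Cauchy--Schwarz inequality. Hence
\[
\E(G_{b+2}-G'_b)^2\le\frac{4\ell^2k}{Q}+o(1)\le\frac{5k}{\ell^2},
\]
and Minkowski's inequality gives $\E\xi_j^2\le Kk_j$. The truncation of $\xi_j$ changes these moments negligibly.

By \eqref{eq:power}, $s_j-s=(1+s)\big(e^{-2\xi_{j-2}/(\ell k_j)}-1\big)$. Since $e^x-1\le x+x^2$ for $|x|\le1$,
\[
\E[\ell k_j(s_j-s)]\le\frac{K\ell}{n}+\frac{K\,\E\xi_{j-2}^2}{\ell k_j}\le\frac K\ell .
\]
The sum over the $J=O(\ell)$ phases is at most $K$. In the same way, $\E[n'(s'-s)]\le K$.

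Let $X^0_\tau$ solve \eqref{eq:rec} with $X_1^0=0$ and $e_\tau=0$. Without failure, the differences $|X_\tau-X^0_\tau|$ have deterministic bounds whose sum is at most $K$. Given $s'$, the variance $v_\tau$ of $X^0_\tau$ satisfies
\[
v_{\tau+1}-P_\tau=\frac{v_\tau-P_\tau}{1+P_\tau}.
\]
As $P_\tau$ changes only twice, $v_\tau\le3P$ and $\sum v_\tau\le\sum P_\tau+K$. The pipe therefore uses expected energy at most $\E\sum P_\tau+K$.

In Stage 3, the first input has magnitude at most $|X_{\rm end}|+\frac12$, so it costs at most $K$. The other inputs cost at most
\[
\sum_ra_{r+1}^2\,\E\big[\rnd(Z/a_r)^2\big]\le K\sum_re^{2a_r-a_r^2/10}\le K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
There is a constant $K_0$ such that, for $M=\lfloor e^{nC(s)-K_0}\rfloor$, every run without failure has $\wh W=W$ and
\[
B_t=A_t,\qquad W-A_t<e^{K_0(n-t+\ln\ln n)}\qquad\text{for all }t\le n .
\]
\end{lemma}
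\begin{proof}
We sum the logarithms of the radices of all draws. The packets contribute at least
\[
\sum_\tau C(P_\tau)-\sum_i\ln\Lambda_i'-K .
\]
In each phase, the two class digits that are drawn cancel the two that are sent as control digits. Apart from these, a block whose word has depth $r$ and weight $\omega$ uses control digits of total radix $2^{r_{\max}}n$. By \eqref{eq:weight}, its net contribution is
\[
\ln\frac{M'\,2^{r_{\max}-r}\lfloor n\omega/\Omega\rfloor}{2^{r_{\max}}\,n}
=\hat\imath-\ln(Q\Omega)-O(\ell^6/n)=\hat\imath-O(\ell^{-2}).
\]
There are $O(\ell^2)$ blocks. The total is therefore at least
\[
\sum_\tau C(P_\tau)+\sum_j\big(\ell k_jC(s_j)+\xi_j\big)-K=nC(s)-K,
\]
because \eqref{eq:power} cancels every $\xi_j$. For large $K_0$, the final base is thus $W$.

By Lemma~\ref{lem:fail}, at time $t$ Terminal B knows all draws up to the one defining $A_t$. So $B_t=A_t$, and likewise $\wh W=W$. Since the final $\mu$ is one, $W-A_t$ is less than the product of the later radices. The phases, and the packets at the end, shrink by bounded factors. Hence the later draws belong to blocks and packets within the last $K(n-t+T_*)$ slots. Each such slot accounts for at most $K$ nats of radix, which proves the last claim.
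\end{proof}

We now set the parameters of the verification layer. Let $L\ge N^{0.95}$ be an integer such that $\zeta=N/L$ exceeds a large constant. Fix an integer $q\ge\max\{e^{2K_0},e^{C(2P)},2\}$ and a small constant $c_1$. Put $\rho_*=\lfloor\zeta^{1/3}\rfloor$, and let $m_*$ be the least power of two that is at least $\max\{\ln\ln N,\,N2^{-c_1\zeta}\}$.

If the first term attains this maximum, then $\zeta\ge c\ln N$, and so $k_*\le K$. In all cases,
\begin{align}\label{eq:kstar}
k_*\le K+KN2^{-c_1\zeta}.
\end{align}
In particular, $k_*\le3L$ and $k_*,m_*\le N/10$. The whole scheme fits into $N$ slots with $n=N-\ln^*N-2k_*-2$.

\emph{Feedback power.} Step (A) makes at most $c_1\zeta+1$ checks, each of energy at most $400q^8L$. The final check has energy at most $400N\zeta^{-1/3}$. The checks occupy disjoint slots. For small $c_1$ and large $\zeta$, their total energy is at most $N\wt P/2$. Together with \eqref{eq:caps}, this gives $\sum\wt X_t^2\le N\wt P$ on every sample path.

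\emph{Error probability.} Consider the following events.
\begin{enumerate}[(E1)]
\item The feedback noise in some check has norm above $5\sqrt L$.
\item In some check, the two residues differ but are assigned the same point.
\item Some feedforward noise sample has magnitude at least $N/2$.
\end{enumerate}
For each check, (E1) has probability at most $2^{3L/2}e^{-25L/4}\le e^{-5L}$, and (E2) has probability at most $e^{-3L}$. The union of all three events therefore has probability at most $e^{-2L}$.

Suppose none of them occurs. The inner feedback signal has norm at most $n^{0.45}<5\sqrt L$, whether or not the inner scheme fails. Hence a check passes exactly when the residues agree. Alarms and their digits are received correctly, and there are no false alarms. We claim that before the check at scale $m$,
\[
\wh A\le A_{n-m}\le W<\wh A+q^{2m}.
\]
This holds at the first scale, where $2m>n$. If an alarm is raised at scale $m$, it implies that Terminal B outputs $W$. Otherwise the new $\wh A$ equals $A_{n-m}$ and $W<\wh A+q^m$, which is the claim at the next scale. Before the final check we thus have $\wh A\le W<\wh A+q^{m_*}$, and either outcome leads to the output $W$. Hence $p_e\le e^{-2L}$.

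\emph{Feedforward power and message size.} Suppose that (E1) does not occur, and that the inner scheme, run alone with the same randomness, does not fail. By Lemma~\ref{lem:count} and induction on the checks, Terminal A always subtracts the point that Terminal B added, and raises no alarm. The inner scheme is then undisturbed. In the remaining event, of negligible probability, the energy is polynomial in $N$.

By Lemma~\ref{lem:energy}, the expected energy is therefore at most $ns+K_1$ for a constant $K_1$. Choose $s$ so that $ns+K_1=(N-1)P$. Then $s\in[P/2,2P]$, and Taylor's formula gives
\[
nC(s)\ge NC-\gamma(N-n)-K-K\frac{(N-n)^2}{N}\ge NC-\gamma\ln^*N-Kk_* .
\]

\emph{Removing the common randomness.} With probability at least $1-1/N$, the realization of the common randomness has error probability at most $Ne^{-2L}\le e^{-L}$. Among these realizations, the mean energy is at most $(N-1)P/(1-1/N)=NP$. So one of them meets both requirements.

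Combining these bounds with \eqref{eq:kstar} proves the following theorem. Smaller or noninteger $L$ is handled by using $\lceil\max\{L,N^{0.95}\}\rceil$ in its place.

\begin{theorem}\label{thm:ach}
For all $P,\wt P>0$ there are $c,K>0$ such that, for all large $N$ and $0<L\le cN$,
\[
\ln M^*(N,e^{-L})\ge NC-\gamma\ln^*N-Ne^{-cN/L}-K .
\]
This is attained by a deterministic scheme that meets the feedback power constraint on every sample path.
\end{theorem}

\section{Converse}
Consider any scheme with $M\ge2$ and $p_e\le e^{-L}$, where $\ln N\le L\le N$. All entropies, posteriors and estimates below are conditioned on the common randomness. Let $\mathcal F_t$ be generated by $Y^t$ and $\wt Z^N$, so that $X_t$ is a function of $W$ and $\mathcal F_{t-1}$. Put
\[
S_t=\E X_t^2,\qquad \wt S_t=\E\wt X_t^2,\qquad I_t=I(W;Y_t|\mathcal F_{t-1}),\qquad
\delta_t=\gamma+\lambda S_t-I_t,\qquad \Delta=\sum_t\delta_t .
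\]
Since $I_t\le C(S_t)$, we have $\delta_t\ge0$ and $S_t\le K(1+\delta_t)$. Fano's inequality gives $\ln M\le KN$, and then $H(W|Y^N)\le K$. Therefore
\begin{align}\label{eq:fano}
\ln M\le\sum_tI_t+K\le NC-\Delta+K .
\end{align}
We bound $\Delta$ from below in two ways.

\subsection{The Last Rounds}
This argument also applies to noiseless feedback. Let $\eps_t$ be the least error probability given $\mathcal F_t$. Conditioning on whether the best guess at time $t-1$ is wrong gives
\[
I_t\le h_2(\eps_{t-1})+\eps_{t-1}C(S_t/\eps_{t-1})\le h_2(\eps_{t-1})+\gamma\eps_{t-1}+\lambda S_t,
\]
where $h_2$ is the binary entropy. Hence
\begin{align}\label{eq:idle}
\delta_t\ge\gamma-K\sqrt{\eps_{t-1}} .
\end{align}
Replacing $Y_t$ by pure noise costs a divergence of $S_t/2$. After this replacement, every decision at time $t$ errs with probability at least $\eps_{t-1}$. By \eqref{eq:dpi},
\begin{align}\label{eq:tower}
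\eps_{t-1}\ln(1/\eps_t)\le S_t/2+\ln2\le\Gamma,
\end{align}
where $\Gamma=K(1+\delta^*)\ge1$ and $\delta^*=\max_t\delta_t$.

Let $y_j$ be the $j$-fold logarithm of $N$. Let $j^*$ be the largest $j$ with $y_j\ge4\Gamma^2$, or zero if there is none. Starting from $1/\eps_N\ge N$, induction using \eqref{eq:tower} gives
\[
1/\eps_{N-j}\ge y_j/(2\Gamma)\ge\sqrt{y_j},\qquad 1\le j\le j^* .
\]
Moreover, $\sum_{1\le j\le j^*}y_j^{-1/4}\le K$ and $j^*\ge\ln^*N-\ln^*(4\Gamma^2)-1$. Apply \eqref{eq:idle} to the last $j^*$ slots, treating separately a slot that attains $\delta^*$. This yields
\begin{align}\label{eq:conv1}
\Delta\ge\delta^*+\gamma(j^*-1)-K\ge\gamma\ln^*N-K,
\end{align}
because $\delta^*-\gamma\ln^*(4\Gamma^2)$ is bounded below.

\subsection{The Cost of Feedback Noise}
We construct an error by pairing Terminal A's view of one run with Terminal B's view of another.

\begin{lemma}\label{lem:splice}
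Fix $\beta_t,\wt\beta_t\in[0,1]$. Let $V$ consist of $V_t=\beta_tX_t+Z_t$ and $\wt V_t=\wt\beta_t\wt X_t+\wt Z_t$ for all $t$. Let $W'$ be an independent draw from the posterior of $W$ given $V$. Then
\[
\big(\Pr(W'\ne W)-p_e\big)\ln\frac1{p_e}\le K+\sum_t(1-\beta_t)\mmse(X_t|V)+\sum_t(1-\wt\beta_t)\mmse(\wt X_t|V).
\]
\end{lemma}
\begin{proof}
Order the coordinates as $V_1,\wt V_1,V_2,\ldots$. Given the message, each input is a function of the earlier coordinates. Hence $(W,V)$ determines the run, and $h(V|W)=N\ln(2\pi e)$. The pair $(W',V)$ has the same law and determines a second run, which we mark by primes.

Let $U=(Y'^N,\wt Y^N)$. Its coordinates are
\[
Y'_t=V_t+(1-\beta_t)X'_t,\qquad \wt Y_t=\wt V_t+(1-\wt\beta_t)\wt X_t .
\]
Given $(W,W')$, the map $V\mapsto U$ adds to each coordinate a function of the earlier ones. It is therefore a volume-preserving bijection, and $h(U|W,W')=h(V|W,W')$. It follows that
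\[
h(U|W)=h(V|W)+H(W'|W,V)-H(W'|W,U)\ge N\ln(2\pi e)-K,
\]
where we used $H(W'|Y'^N)\le K$.

Let $\mathsf P$ be the law of $(W,Y^N,\wt Y^N)$ and $\mathsf P'$ the law of $(W,U)$. At the point $(W,U)$, the encoders produce $X_t$ and $\wt X'_t$. Therefore
\[
D(\mathsf P'\|\mathsf P)\le K+\frac12\sum_t\big(\E(Y'_t-X_t)^2-1\big)+\frac12\sum_t\big(\E(\wt Y_t-\wt X'_t)^2-1\big).
\]
Write $v=\mmse(X_t|V)$. Given $V$, the inputs $X_t$ and $X_t'$ are i.i.d., so $\E(X_t'-X_t)^2=2v$. By causality, $\E Z_tX_t=\E Z_t'X_t'=0$. Since $Z'_t=Z_t+\beta_t(X_t-X'_t)$, we get $\E Z'_tX_t=\beta_tv$. Thus
\[
\E(Y'_t-X_t)^2=\E(Z'_t+X'_t-X_t)^2=1+2(1-\beta_t)v .
\]
The feedback terms are computed in the same way. Under $\mathsf P'$ the decoder errs with probability at least $\Pr(W'\ne W)-p_e$. Now apply \eqref{eq:dpi}.
\end{proof}

Let $K_2(1+\Delta)\le m\le N$. The large constant $K_2$ and a small constant $\eta$ are fixed below. For $t\le N-m$, take $\beta_t=\wt\beta_t=1$. For $t=N+1-i$ with $1\le i\le m$, take $\beta_t=0$, and let $\wt\beta_t$ be the largest number in $[0,1]$ with
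\[
1+\wt\beta_t^2\wt S_t\le\kappa_i,\qquad \kappa_i=\max\{1,\eta m/i\}.
\]

We first show that $\Pr(W'\ne W)\ge c$. Let $\pi_t$ and $\pi_V$ be the posterior probabilities of the true message given $\mathcal F_t$ and given $V$. Put
\[
J_1=\ln(\pi_N/\pi_{N-m}),\qquad J_2=\ln(\pi_V/\pi_{N-m}).
\]
If $K_2\ge\max\{1,2/\gamma\}$, then
\[
\E J_1=\sum_{t>N-m}I_t\ge\gamma m-\Delta\ge\frac{\gamma m}2,\qquad \sum_{t>N-m}S_t\le Km .
\]
Let $f$ be the density of the last $m$ outputs given $\mathcal F_{N-m}$, and let $f_0=\prod\frac12e^{-|y_t|}$. The Gaussian density is below $\frac12$, so Bayes' rule gives $J_1\le\sum_{t>N-m}|Y_t|+\ln(f_0/f)$. The last term exceeds $a$ with probability at most $e^{-a}$. Hence $\E\max\{J_1,0\}^2\le Km^2$. The Cauchy--Schwarz inequality now yields
\[
\Pr(J_1\ge\gamma m/4)\ge c_2,
\]
with $c_2>0$ independent of $K_2$ and $\eta$.

The part $V^-$ of $V$ up to time $N-m$ gives the same posterior as $\mathcal F_{N-m}$. By the Gaussian entropy bound,
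\[
\E J_2=I(W;V|V^-)\le\frac12\sum_i\ln\kappa_i\le\frac{\eta m}2 .
\]
Also $\E e^{-J_2}\le1$, so the negative part of $J_2$ has mean at most $1$. For small $\eta$ and large $K_2$, Markov's inequality gives $\Pr(J_2\ge\gamma m/8)\le c_2/2$. With probability at least $c_2/2$, we thus have $\pi_V\le e^{J_2-J_1}\le e^{-\gamma m/8}\le\frac12$. Hence $\Pr(W'\ne W)\ge c_2/4$.

In Lemma~\ref{lem:splice}, the feedforward terms sum to at most $Km$. A feedback term vanishes if $\wt\beta_t=1$. Otherwise, linear estimation from $\wt V_t$ bounds it by $\wt S_t/\kappa_i$. We obtain
\begin{align}\label{eq:scale}
cL\le Km+\frac1\eta\sum_{i=1}^m\frac im\,\wt S_{N+1-i}.
\end{align}
For $m\le c_3L$ with a small constant $c_3$, the term $Km$ can be absorbed on the left. Sum \eqref{eq:scale} over the powers of two $m$ in $[K_2(1+\Delta),c_3L]$. Each $\wt S_t$ receives a total coefficient of at most $2/\eta$, and $\sum\wt S_t\le N\wt P$. So there are at most $KN/L$ such powers. Therefore
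\[
1+\Delta\ge cL\,2^{-KN/L}.
\]
As $N/L\ge1$, the right side is at least $Ne^{-KN/L}$ after enlarging $K$. Together with \eqref{eq:fano} and \eqref{eq:conv1}, this proves the following.

\begin{theorem}\label{thm:conv}
For all $P,\wt P>0$ there is a $K$ such that, for all large $N$ and $\ln N\le L\le N$,
\begin{align*}
\ln M^*(N,e^{-L})\le\ln M^*_{\rm ideal}(N,e^{-L})&\le NC-\gamma\ln^*N+K,\\
\ln M^*(N,e^{-L})&\le NC-Ne^{-KN/L}+K .
\end{align*}
\end{theorem}

\section{Discussion}
For $L\le cN/\ln N$, the term $Ne^{-cN/L}$ in Theorem~\ref{thm:ach} is at most one. The two theorems then give \eqref{eq:main}.

\begin{corollary}
For all $P,\wt P>0$, uniformly in $e^{-cN/\ln N}\le\eps\le1/N$, both $\ln M^*(N,\eps)$ and $\ln M^*_{\rm ideal}(N,\eps)$ equal $NC-\gamma\ln^*N+O(1)$.
\end{corollary}

Within this range, feedback noise of any fixed variance costs only a constant factor in the number of messages. The order $N/\ln N$ cannot be improved: for $L=2KN/\ln N$, Theorem~\ref{thm:conv} already forces a backoff of $\sqrt N-K$.

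Let $E(R)$ be the supremum of the error exponents achievable at rate $R$. Taking $L$ proportional to $N$ in the two theorems gives the following.

\begin{corollary}
For all $P,\wt P>0$ and all $R<C$ sufficiently close to $C$,
\[
\frac{c}{\ln\frac1{C-R}}\le E(R)\le\frac{K}{\ln\frac1{C-R}} .
\]
\end{corollary}

The sphere-packing exponent is of order $(C-R)^2$. Near capacity, interaction thus exceeds it by an unbounded factor, even when the feedback channel is the weaker of the two.

For a fixed $\eps\in(0,1)$, Terminal A can stay silent with probability $\eps-1/N$, as in \cite{Yang,TFT}. Otherwise it uses Theorem~\ref{thm:ach} with power $P/(1-\eps)$ and length $N-\lceil1/(1-\eps)\rceil$. This gives
\[
\ln M^*(N,\eps)\ge NC\Big(\frac P{1-\eps}\Big)-O(\ln^*N).
\]
Without feedback the corresponding backoff is of order $\sqrt{N\ln N}$ \cite{Yang}. We have not proved a matching converse for fixed $\eps$.

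The results have three further limitations. First, the constants $c$ and $K$ do not match, so $E(R)$ is not determined exactly. Second, the feedforward constraint must be on the expected power, as it is in \cite{BS15}. Under an almost-sure constraint, the $\sqrt N$ backoff persists even with noiseless feedback \cite{FT}. Third, the scheme uses exponentially large codebooks and very long blocks. It remains open whether the same backoff can be attained with the simplicity of the S-K scheme.

\end{document}
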